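# Strong-production cross-sections without mass averaging: an exact reduction to three masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global fits of supersymmetric models need higher-order cross-sections at very many parameter points. The fast evaluators xsec and NNLL-fast compute higher-order corrections with an averaged squark mass, and xsec adds a regression error in up to ten input variables. Here we show how to remove the averaging while lowering the dimension of the regression. For every strong-production process in xsec, the full next-to-leading-order (NLO) cross-section, which depends on thirteen masses and two mixing angles, is exactly a finite combination of functions of at most three masses and of explicit one-loop integrals. Two masses suffice for gluino pairs. The reduction holds for any collider energy and parton distributions, and extends to threshold resummation. We also prove that piecewise polynomial interpolation of $N$ training values converges to the full NLO result. For almost every spectrum and all large $N$, the interpolation error is below $\exp(-N^{1/3}/\ln N)$, with $N^{1/3}$ replaced by $N^{1/2}$ for gluino pairs. The results are analytic, and no implementation is reported.

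## 1 Introduction

NLO corrections to squark and gluino production are large and slow to compute. A complete set of cross-sections with uncertainties takes hours per parameter point [1], so parameter scans rely on regression from precomputed values.

The most general such tool for strong production is xsec, by Buckley et al. [1]. It trains distributed Gaussian processes on the output of Prospino [2, 3], with between three and ten inputs per process. Its deviations from Prospino are below 10% at most test points, and below 5% for gluino pairs. NNLL-fast 2.0 [4] includes resummation at next-to-next-to-leading logarithmic (NNLL) accuracy for degenerate squarks, and treats other spectra by a leading-order (LO) rescaling.

Both tools inherit the mass averaging of Prospino. Calculations without averaging exist [5–7], but must be rerun for each spectrum. They find that the averaging causes errors of several percent [7], and that $K$-factors differ between flavour channels [6].

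We improve on these evaluators in three ways.

1. We reconstruct the full NLO cross-section, with no averaging, from functions of at most three masses (Table 1). For gluino pairs, two-dimensional tables replace the ten-dimensional regression of Ref. [1].
2. We extend the reconstruction to NNLL accuracy. In particular, we obtain the $q\bar q\to\tilde g\tilde g$ hard matching coefficient for an arbitrary spectrum from the degenerate one of Ref. [8].
3. We prove that accuracy $\epsilon$ is reached on all but an arbitrarily small, fixed fraction of parameter space with $O(\ln^3(1/\epsilon))$ training values. In contrast, we show that regression on the inputs of xsec cannot in general converge to the full NLO result.

The form of our decomposition is known as an anchored, or cut, high-dimensional model representation [9]. It is normally truncated as an approximation; here it terminates. Polynomial interpolation of amplitudes is studied in Ref. [10], and the use of tame geometry in perturbation theory is due to Ref. [11]. The loop diagrams that we evaluate are standard, and are contained implicitly in Refs. [5–7]. To our knowledge the reconstruction formulae and the convergence result are new.

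Section 2 derives the reduction, and Sec. 3 gives the training scheme and its error bound. Section 4 contains analytic checks and the comparison with mass averaging. We conclude in Sec. 5. The loop calculation is in Appendix A.

## 2 Reduction framework

### 2.1 Definitions

We work in supersymmetric QCD with real parameters and conserved flavour and $R$-parity. The gluino mass is $M$ and the collider energy is $\sqrt S$. Four or five flavours are *light*: they are massless, unmixed and present in the proton. The others are *heavy*. Four light flavours give the fifteen parameters sampled in Ref. [1].

A squark eigenstate $a=\cos\theta_a\,\tilde q_L+\sin\theta_a\,\tilde q_R$ has mass $m_a$, and its quark has mass $m_q$. We write
$$\chi_a=\cos2\theta_a,\qquad \kappa_a=m_q\sin2\theta_a .$$
Light-flavour squarks have $\theta_a=0$ or $\pi/2$. The two eigenstates of a heavy flavour have angles differing by $\pi/2$, and are not ordered in mass.

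A *family* is a heavy flavour, or one chirality of a light flavour, including both quarks and squarks. Each family carries a conserved number. A squark is a *spectator* if no final-state squark belongs to its family.

We use the renormalisation scheme of Ref. [2], with anticommuting $\gamma_5$, on-shell masses, and sparticles decoupled from the $\overline{\rm MS}$ coupling. The scales are fixed multiples of the average final-state mass.

Resonances in real emission may be removed or subtracted [2, 6, 7]. We require this to be done separately for each assignment of external families, using algebraic momentum mappings. Any width is a regulator, equal to $\gamma$ times the resonance mass, and the limit $\gamma\to0$ may be taken.

The NLO identities below are linear and hold for the regularised partonic cross-sections. They therefore survive the cancellation of poles and convolution with any parton distribution functions (PDFs).

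### 2.2 Open and closed lines

Write the four-squark vertex as the exchange of the auxiliary field $D$. Every vertex involving quarks or squarks then has exactly two such legs, from the same family. These legs join into *open lines*, which end on external particles, and *closed lines*.

At NLO a closed line occurs only in a virtual diagram, where it is the only loop. Tadpoles vanish because ${\rm Tr}\,T^A=0$. Counterterms come from one-loop two-point diagrams and inherit their classification. The supersymmetry-restoring shift of the Yukawa coupling does not depend on masses.

Shrinking a closed line to a point leaves a tree whose vertices conserve $R$-parity. In any such tree, a propagator is a sparticle exactly when it separates the two external sparticles. The sparticles thus form the unique path between these two.

If the shrunken point lies on this path, two gluinos attach to it; otherwise none do. A $D$ attached to the point ends on a squark, and hence on the path. Since a tree has no cycles, the point is then off the path, and there is only one such $D$. A closed line therefore has either two gluino vertices and no $D$ vertex, or no gluino vertex and at most one $D$ vertex. Gluon vertices preserve the eigenstate, so we obtain:

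*A closed line contains at most one squark eigenstate $a$. Its dependence on $\theta_a$ is a linear combination of $1$, $\cos2\theta_a$ and $\sin2\theta_a$.*

### 2.3 Final states containing squarks

Fix a reference mass $m_0$. For a process $P$, let $\sigma_P^0$ be the NLO cross-section with all spectators at $m_0$. Let $\Delta_{P,a}$ be its change when the single spectator $a$ is moved to $m_a$. For every process in Table 1 with a final-state squark,
$$\boxed{\ \sigma_P=\sigma_P^0+\sum_{\text{spectators }a}\Delta_{P,a}(m_a,\theta_a)\ }\tag{1}$$

To prove this, it suffices to show that each term of $\sigma_P$ involves at most one spectator squark. Fix the families of the external particles. There are at most five external particles, hence at most two open lines, and one of these ends on a final-state squark. At most one open line can belong to a spectator family, and that family is light. This settles the real emission and its resonance subtraction.

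In a $2\to2$ channel, an open spectator line occurs only in $q_b\bar q_b\to\tilde q_i\tilde q_i^*$. In the Born diagram, and in any diagram with a closed line, the sparticle path is the open line joining the two squarks. Line $b$ then contains no squark.

Consequently, no Born amplitude depends on a spectator mass, and neither does any collinear counterterm. A virtual diagram contains a spectator squark on an open line or on a closed line, but never on both. This proves Eq. (1). The same argument applies to the $gg$ channel of gluino pair production, which has no open lines.

The term $\sigma_P^0$ is independent of spectator mixing angles, because the spectator doublets are degenerate. For $\tilde g\tilde q_i$, $\tilde q_i\tilde q_i$ and $\tilde q_i\tilde q_i^*$ with $i$ light, each term of Eq. (1) involves only $M$, $m_i$ and $m_a$.

For a heavy squark $i$ we must also track its partner eigenstate $i'$. Both external sparticles lie on one open line. A gluino or $D$ attached to this line must lie on the loop or lead to it, since it would otherwise lead to a tree containing sparticles but no external sparticle. The line thus has at most two such vertices, and at most one if there is a closed line.

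It follows that $\sigma_P$ is a trigonometric polynomial of degree at most two in $2\theta_i$. Moreover, $i'$ occurs only on a closed line, or on the open line between two $D$ vertices. In either case a spectator squark would require a second loop. Hence $\sigma_P^0$ involves only $(M,m_i,m_{i'})$, and $\Delta_{P,a}$ only $(M,m_i,m_a)$.

### 2.4 Two different light-flavour squarks

For $\tilde q_i\tilde q_j$ and $\tilde q_i\tilde q_j^*$ with $i\neq j$, the term $\Delta_{P,a}$ involves four masses, but it can be written down explicitly. Define
$$h(p^2)=xm_a^2+(1-x)m_q^2-x(1-x)p^2-i0,\qquad L(h)=-\ln(h/\mu^2).$$
Closed lines containing $a$ change the inverse gluino propagator to $\not p\,(1+\Sigma_1)-M_{\rm bare}(1+\Sigma_2)$. They multiply the inverse gluon propagator by $1+\Pi$. Here
$$\Sigma_1=\frac{\alpha_s}{4\pi}\int_0^1\!dx\,x\,L(h),\qquad \Sigma_2=\frac{\alpha_s}{4\pi}\frac{\kappa_a}{M}\int_0^1\!dx\,L(h),$$
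$$\Pi=\frac{\alpha_s}{8\pi}\int_0^1\!dx\,(1-2x)^2\,L\big(m_a^2-x(1-x)p^2-i0\big).\tag{2}$$
Decoupling $a$ from $\alpha_s$ multiplies the squared gauge and Yukawa couplings by $1+\Pi(0)$; compare Eq. (3) of the first paper in Ref. [6]. We have omitted the ultraviolet poles. They are independent of $m_a$, and cancel in the differences
$$[X]_m\equiv X-X\big|_{m_a\to m},$$
in which only the mass on the closed line is replaced.

For $i\ne j$, shrinking the closed line leaves two open lines joined by a single gluino. The closed line is therefore a self-energy insertion at the momentum transfer $t<0$. After on-shell mass renormalisation the propagator is
$$\frac{i\,[\not p+M(1+\omega)]}{(1+\Sigma_1)\,[t-M^2(1+\omega)^2]},\qquad \omega(t)=(\Sigma_2-\Sigma_1)(t)-{\rm Re}\,(\Sigma_2-\Sigma_1)(M^2).$$
The chiral couplings select one term of the numerator. They select the mass term ($\nu=1$) for $\tilde q_i\tilde q_j$ of equal chirality and for $\tilde q_i\tilde q_j^*$ of opposite chirality. Otherwise they select $\not p$ ($\nu=0$). Expanding to first order gives
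$$\Delta_{P,a}=2\int d\sigma_P^{\rm LO}\,[\delta_a(t)]_{m_0},\qquad 
\delta_a(t)=\Pi(0)-\Sigma_1(t)+\Big(\nu+\frac{2M^2}{t-M^2}\Big)\omega(t).\tag{3}$$
Only $\sigma_P^0(M,m_i,m_j)$ now requires a full NLO calculation.

Three masses are needed for these processes even at LO. Choose $m$ and $m'$ with $2m<\sqrt S<m+m'$, and take the third mixed difference over $m_i,m_j\in\{m,m'\}$ and two gluino masses $M,M'$. It equals $\pm[\sigma(M,m,m)-\sigma(M',m,m)]$, which is generically non-zero. For a sum of functions of two masses it would vanish.

### 2.5 Gluino pair production

In the quark-initiated channels the Born amplitude already depends on a squark mass, so the NLO terms couple pairs of squarks. These couplings can also be found explicitly.

Let $\sigma_q^{\rm deg}(M,m)$ be the NLO contribution of the $q\bar q$, $qg$ and $\bar qg$ channels of one light flavour, with all twelve squarks at mass $m$. For five light flavours, the required partonic cross-sections are those of Ref. [2]. Define the luminosity
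$$\mathcal L_q(s)=\int dx_1dx_2\,\delta(s-x_1x_2S)\,[f_q(x_1)f_{\bar q}(x_2)+f_{\bar q}(x_1)f_q(x_2)].$$
For an arbitrary spectrum,
$$\boxed{\ \sigma_{\tilde g\tilde g}=\sigma^0_{gg}+\sum_a\Delta_{gg,a}+\frac12\sum_b\sigma^{\rm deg}_{q(b)}(M,m_b)+\sum_{a,b}\int ds\,\mathcal L_{q(b)}(s)\,[R_{ab}(s)]_{m_b}\ }\tag{4}$$
Here $a$ runs over all squarks and $b$ over light-flavour squarks, with $q(b)$ the flavour of $b$. The kernel is
$$R_{ab}=2z_a\hat\sigma_b+\frac{\pi\alpha_s^2\beta}{3s}\,{\rm Re}\Big\{\big(F_1-\Pi(s)\big)I_1+F_2I_2-\frac59\chi_a\chi_bF_AI_3\Big\},\tag{5}$$
$$z_a=\Pi(0)-{\rm Re}\big(\Sigma_1+2M^2(\Sigma_1'-\Sigma_2')\big)\big|_{p^2=M^2},$$
where primes denote derivatives with respect to $p^2$.

The open line enters through
$$\beta=\sqrt{1-\frac{4M^2}{s}},\qquad \rho=\frac{2(m_b^2-M^2)}{s},\qquad \lambda=\frac1\beta\ln\frac{1+\rho+\beta}{1+\rho-\beta},$$
$$\begin{aligned}I_1&=2+2\rho-\tfrac43\beta^2-(\rho^2+1-\beta^2)\lambda,\\ I_2&=2\rho\lambda,\\ I_3&=2-2\rho+(\rho^2-1+\beta^2)\lambda,\end{aligned}\tag{6}$$
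and through the contribution of family $b$ to the unpolarised LO cross-section,
$$\hat\sigma_b=\frac{\pi\alpha_s^2\beta}{3s}\Big\{2\rho-\frac{2\beta^2}{3}-(\rho^2+1-\beta^2)\lambda+\frac{16}{9}\Big(1-\rho\lambda+\frac{\rho^2}{(1+\rho)^2-\beta^2}\Big)+\frac{(1-\beta^2)\lambda}{9(1+\rho)}\Big\}.\tag{7}$$

The closed line enters through three gluon–gluino form factors:
$$\begin{aligned}
F_1&=\frac{\alpha_s}{8\pi}\Big\{\Big\langle L(H)-1+\frac{x^2M^2-2xM\kappa_a+m_q^2+yy's}{H}\Big\rangle_q+\big\langle L(H)+G\big\rangle_{\tilde q}\Big\},\\
F_2&=\frac{\alpha_s}{8\pi}\big\{\langle G\rangle_q-\langle G\rangle_{\tilde q}\big\},\\
F_A&=\frac{\alpha_s}{8\pi}\Big\{\Big\langle L(H)-1+\frac{m_q^2-x^2M^2+yy's}{H}\Big\rangle_q-\big\langle L(H)\big\rangle_{\tilde q}\Big\}.
\end{aligned}\tag{8}$$
In these, $H=h(M^2)-yy's$ and $G=2M(1-x)(xM-\kappa_a)/H$, and $m_q$ is the quark mass on the closed line. The brackets mean $\int_0^1dx\int_0^u dy$ with $y'=u-y$, where $u=1-x$ for $\langle\cdot\rangle_q$ and $u=x$ for $\langle\cdot\rangle_{\tilde q}$.

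To prove Eq. (4), note that its first two terms are Eq. (1) for the $gg$ channel. Every other channel has exactly one open line, of some light family $b$. The contribution of that family is
$$U_b(M,m_b)+\sum_a\int ds\,\mathcal L_{q(b)}\,R_{ab}.$$
Here $R_{ab}$ comes from closed lines containing $a$, and $U_b$ collects all terms independent of the masses and angles on such lines. Appendix A shows that $R_{ab}$ is given by Eq. (5).

Now set all squark masses to $m_b$. This leaves $U_b$ unchanged. The theory is then parity invariant, so the two families of flavour $q(b)$ contribute equally, and the expression above equals $\frac12\sigma_{q(b)}^{\rm deg}(M,m_b)$. Eliminating $U_b$ gives Eq. (4).

The $F_A$ term cancels between degenerate left- and right-handed squarks, so no mass-averaged calculation contains it. A similar cancellation is known in $e^+e^-\to\tilde g\tilde g$ [12].

**Table 1.** Masses on which the functions requiring a full NLO calculation depend. The numbers of xsec inputs refer to the mass-averaged approximation.

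| Final state | xsec inputs | Masses needed here | Explicit terms |
|---|---|---|---|
| $\tilde g\tilde g$ | 10 | $(M,m_a)$ | Eq. (5) |
| $\tilde g\tilde q_i$, $\tilde q_i\tilde q_i$, $\tilde q_i\tilde q_i^*$ | 3 | $(M,m_i,m_a)$ | none |
| $\tilde q_i\tilde q_j$, $\tilde q_i\tilde q_j^*$ ($i\ne j$) | 4 | $(M,m_i,m_j)$ | Eq. (3) |
| $\tilde t_i\tilde t_i^*$, $\tilde b_i\tilde b_i^*$ | 5 | $(M,m_i,m_{i'})$, $(M,m_i,m_a)$ | none |

### 2.6 Resummed cross-sections

At NNLL accuracy the partonic cross-section in Mellin space has the form [4, 8]
$$\sigma^{\rm res}=\sum_I\sigma_I^{\rm LO}\Big(1+\frac{\alpha_s}{\pi}\mathcal C_I\Big)E_I ,$$
where $I$ labels colour channels. The soft and Coulomb factor $E_I$ involves no sparticle masses except those produced. The hard coefficient $\mathcal C_I$ is the constant term in the threshold ratio of the NLO correction to the LO result. It is set to zero in channels suppressed at threshold.

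The proof of Eq. (1) applies to each colour channel, and there $\sigma_I^{\rm LO}$ is independent of the spectators. Thus $\mathcal C_I$ is additive in the spectators. Equation (1) therefore holds for $\sigma^{\rm res}$ and for its fixed-order expansions. For the unsuppressed channels of Sec. 2.4, moving spectator $a$ shifts $(\alpha_s/\pi)\,\mathcal C_I$ by $2[\delta_a(-m_im_j)]_{m_0}$, since $t=-m_im_j$ at threshold.

For $q\bar q\to\tilde g\tilde g$ we resum each family $b$ separately, as different families do not interfere. Only the antisymmetric octet survives at threshold. As $\beta\to0$,
$$I_1,\,I_2\to\frac{4\rho}{1+\rho},\qquad I_3\to0,\qquad \hat\sigma_b\simeq\frac{2\pi\alpha_s^2\beta}{3s}\frac{\rho^2}{(1+\rho)^2}.\tag{9}$$
Dividing Eq. (5) by $\hat\sigma_b$ gives
$$\mathcal C_b=\mathcal C^{\rm deg}(M,m_b)+\frac{2\pi}{\alpha_s}\sum_a{\rm Re}\Big[z_a+\frac{m_b^2+M^2}{m_b^2-M^2}\,(F_1+F_2-\Pi)_{s=4M^2}\Big]_{m_b}.\tag{10}$$
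For five light flavours, $\mathcal C^{\rm deg}$ is given in Ref. [8]. The pole at $m_b=M$ is also present there, and reflects the zero of the threshold Born cross-section.

## 3 Training

### 3.1 Sample generation

The dependence on mixing angles needs no approximation. By Secs. 2.2 and 2.3, trigonometric interpolation is exact with three equally spaced values of $2\theta_a$ for a spectator, and five values of $2\theta_i$ for a produced squark.

At each of these angles, we call a term of Eq. (1) or (4) a *table*. Tables requiring NLO calculations have at most $d=3$ arguments, or $d=2$ for gluino pairs. The explicit integrals have at most four arguments and are tabulated directly from Eqs. (3) and (5).

Divide the mass range $[m_{\min},m_{\max}]$, with $m_{\min}>0$, into $J$ equal intervals. Place $n+1$ Chebyshev nodes in each, and interpolate every table cell by cell on the product grid. Assembling the interpolants defines a prediction $\sigma_{J,n}$. It uses
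$$N=O\big(J^d(n+1)^d\big)$$
NLO values, and one evaluation takes $O(n^4)$ operations. The same construction applies to each PDF member, value of $\alpha_s$ and scale choice, and so also provides the theoretical uncertainties.

### 3.2 Regularity of the NLO training cross-sections

We assume that $xf(x,\mu)$ and $\alpha_s(\mu)$ are piecewise polynomials in $\ln x$ and $\ln\mu$, as in the standard LHAPDF grid interpolation [13]. We also assume that the quantities to be interpolated exist. That is, for almost all arguments of each table the subtracted integrals converge absolutely, and the limit $\gamma\to0$ exists if it is taken. Then:

*Each table is real-analytic outside a closed set of measure zero.*

A function is *constructible* if it is a finite sum of products of globally subanalytic functions and logarithms of positive such functions. Semialgebraic functions and $\arctan$ are globally subanalytic. We use four published facts.

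- (a) A constructible function is analytic on each cell of a finite subanalytic partition of its domain [15].
- (b) For constructible $f(\mathbf m,\mathbf y)$, the set of $\mathbf m$ at which $f$ is integrable in $\mathbf y$ is the zero set of a constructible function [15].
- (c) If $f$ is integrable in $\mathbf y$ for every $\mathbf m$ in a subanalytic set, its integral is constructible on that set [14].
- (d) A function definable in the structure $\mathbb R_{\rm an,exp}$ is analytic outside a closed set of lower dimension [16]. Constructible functions, and their pointwise limits in a parameter, are definable.

We first check that the integrands are constructible, using dipole subtraction [17] and algebraic phase-space variables. The Born and subtracted real-emission terms are semialgebraic in these variables, the masses and $\gamma$.

The virtual terms and integrated dipoles are piecewise sums of logarithms, products of logarithms and dilogarithms, with algebraic arguments and coefficients [17, 18]. The real and imaginary parts of a complex logarithm are constructible. By (c), so are those of ${\rm Li}_2(z)=-\int_0^1\ln(1-zv)\,dv/v$.

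The PDFs and $\alpha_s$ are constructible by assumption, and plus-distributions produce differences of constructible functions. Each table, including the explicit ones, is thus a finite sum of integrals of constructible functions.

For each integral, the function in (b) vanishes almost everywhere. By (a), it vanishes identically on every open cell. Applying (c) on those cells and then (a) proves the claim at fixed $\gamma$. For the limit $\gamma\to0$, include $\gamma$ among the parameters and apply (d).

Singular sets do occur. For example, $z_a$ generically diverges as $M$ approaches $m_a+m_q$ from below for a massive quark. This is a known feature of the zero-width approximation [8].

### 3.3 Regression error

Let $\mathcal Z$ consist of the boundary of the mass box and all spectra for which some table is evaluated on its exceptional set. This set is closed and has measure zero. Suppose that the tabulated values have absolute errors at most $\epsilon_{\rm tr}$.

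*For every compact set $\mathcal K$ of mass spectra disjoint from $\mathcal Z$, there are constants $C$ and $J_0$ such that, for all $J\ge2J_0$, all $n$ and all mixing angles,*
$$\sup_{\mathcal K}|\sigma_{J,n}-\sigma|\le C\Lambda_n^4\Big\{\Big(\frac{J_0}{J}\Big)^{n+1}+\epsilon_{\rm tr}\Big\},\qquad \Lambda_n=1+\frac2\pi\ln(n+1).\tag{11}$$

To prove this, take a table $f$ and a point $\mathbf m$ in the corresponding projection of $\mathcal K$. By analyticity and compactness, $f$ extends holomorphically to a polydisc of radius $r$ about $\mathbf m$, with $|f|\le B$. The constants $r$ and $B$ can be chosen independently of $\mathbf m$ and of the table.

Set $J_0=(m_{\max}-m_{\min})/r$, so that a cell has side $rJ_0/J$. Let $T$ be the Taylor polynomial of $f$ at $\mathbf m$ of total degree $n$. For $\mathbf m'$ in the cell containing $\mathbf m$, the function $\xi\mapsto f(\mathbf m+\xi(\mathbf m'-\mathbf m))$ is holomorphic and bounded by $B$ for $|\xi|<J/J_0$. Cauchy's estimate gives
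$$|f(\mathbf m')-T(\mathbf m')|\le B\sum_{k>n}(J_0/J)^k\le2B\,(J_0/J)^{n+1}.$$

Interpolation reproduces $T$, and amplifies errors at the nodes by at most $\Lambda_n$ per variable [19]. Since $T(\mathbf m)=f(\mathbf m)$, the error at $\mathbf m$ is at most $\Lambda_n^4\{2B(J_0/J)^{n+1}+\epsilon_{\rm tr}\}$. Summing over the finitely many tables, whose angular weights are bounded, proves Eq. (11).

The set $\mathcal K$ can be chosen to fill all but any prescribed fraction of the mass box. With $J=\lceil2J_0\rceil$ and sufficiently accurate training values, error $\epsilon$ on $\mathcal K$ then requires only $N=O(\ln^d(1/\epsilon))$.

It is not necessary to know $\mathcal Z$ or $J_0$. Choosing $J=\lceil\ln(n+2)\rceil$ gives $N^{1/d}/\ln N=O(n)$, while $\ln(J/J_0)\to\infty$. For exact training values, every such $\mathcal K$ and all sufficiently large $N$, we therefore have
$$\sup_{\mathcal K}|\sigma_{J,n}-\sigma|\le\exp\big(-N^{1/d}/\ln N\big),\tag{12}$$
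in any fixed unit of cross-section. The same bound holds for the relative error if $\sigma$ does not vanish on $\mathcal K$ for any mixing angles.

## 4 Validation

### 4.1 Gluino pair production

*Born term.* Summing Eq. (9) over two degenerate chiralities gives
$$\frac{\pi\alpha_s^2\beta}{3M^2}\Big(\frac{m_b^2-M^2}{m_b^2+M^2}\Big)^2 .$$
Its Mellin transform reproduces the leading term of Eq. (4.2) in Ref. [8]. The zero at $m_b=M$ causes the interference dip that Buckley et al. found hardest to learn.

*Gauge invariance.* At $s=0$, both $F_A$ and $F_1-\Sigma_1-2M^2(\Sigma_1'-\Sigma_2')$ must vanish, with the self-energies taken at $p^2=M^2$. By Eqs. (2) and (8), each equals
$$\frac{\alpha_s}{8\pi}\int_0^1dx\,\Big\{(1-2x)L(h)-(1-x)+(1-x)\frac{m_q^2-x^2M^2}{h}\Big\}.$$
Integrating the first term by parts, with $x\,\partial_xh=h-m_q^2+x^2M^2$, shows that this is zero.

*Unitarity.* Take $a$ light and left-handed, with $m_a^2\gg s,M^2$. In Eq. (13) below, its exchange becomes a contact interaction with vector and axial strengths $-s/(2m_a^2)$ relative to gluon exchange. Closing the quark line multiplies these by $(\alpha_s/12\pi)\ln(-s)$. Hence $F_1$ and $F_A$ must both contain $-\alpha_s s\ln(-s)/(24\pi m_a^2)$.

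In Eq. (8) this logarithm comes from the region $x\to0$ of $\langle L(H)+yy's/H\rangle_q$. Its coefficient is
$$-\frac{\alpha_s}{8\pi}\,\frac{2s}{m_a^2}\int_0^1y(1-y)\,dy=-\frac{\alpha_s\,s}{24\pi m_a^2},$$
as required.

### 4.2 First and second-generation squark production

*Heavy spectators.* As $m_a\to\infty$, Eq. (3) gives $\delta_a\simeq(\alpha_s/12\pi)\ln m_a^2$. This is the known super-oblique splitting between the squared Yukawa and gauge couplings [20].

*The error of mass averaging.* Let $a$ be a light-flavour spectator in Eq. (3), and suppose $\sigma_P^{\rm LO}\ne0$. The function $\Delta_{P,a}$ is analytic for $0<m_a<M$. Kinematics gives $-t\ge m_i^2m_j^2/S$, so $\Sigma_1(t)$ and $\omega(t)$ remain bounded as $m_a\to0$. The term $\Pi(0)$ then gives
$$\Delta_{P,a}=-\frac{\alpha_s}{12\pi}\,\sigma_P^{\rm LO}\ln m_a^2+O(1).$$

Being analytic and unbounded, $\Delta_{P,a}$ is not affine on any subinterval of $(0,M)$. In each such subinterval we can therefore change $\sigma_P$ by moving two spectators by opposite amounts. This move preserves $M$, $m_i$, $m_j$ and the average squark mass, which are all the inputs of xsec for this process.

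Regression on those inputs thus has a non-zero error that no amount of training can remove, even with full NLO training data. The LO rescaling used by NNLL-fast is equally insensitive to this move for the individual process. The error in Eq. (12) has no such floor.

## 5 Conclusions

We have shown that the full NLO strong-production cross-sections are determined exactly by functions of at most three masses, or two for gluino pairs, together with the explicit terms in Eqs. (3) and (5). This removes the mass averaging used by current fast evaluators, and the reduction carries over to NNLL resummation. At NLO, interpolating these functions converges faster than any inverse power of the training-set size for almost every spectrum.

The identities can be used with any regression method, including Gaussian processes. The convergence bound is asymptotic: we have not determined $C$ or $J_0$, and it is not uniform near singular mass configurations. Each spectator generally needs its own table. The accuracy and speed attainable with a given computing budget remain to be measured in an implementation.

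## Appendix A: Closed lines in $q\bar q\to\tilde g\tilde g$

### A.1 Self-energy and vertex

The interaction of squark $a$ is $-\sqrt2g\,\tilde q_a^\dagger T^A\,\bar{\tilde g}^AVq+{\rm h.c.}$, with $V=\cos\theta_aP_L-\sin\theta_aP_R$ and $\bar V=\gamma^0V^\dagger\gamma^0$. For an odd string $O$ of Dirac matrices, $VO\bar V=O(1+\chi_a\gamma_5)/2$. For an even string, $VO\bar V=-O\sin2\theta_a/2$.

The two orientations of the closed line give the self-energy
$$-i\Sigma=g^2\int_k\frac{\not k-\kappa_a}{(k^2-m_q^2)\,((p-k)^2-m_a^2)},$$
where $\int_k$ is the dimensionally regularised loop integral. Feynman parametrisation yields $\Sigma=-\not p\,\Sigma_1+M\Sigma_2$, as in Eq. (2). The function $\Pi$ is the standard scalar vacuum polarisation.

For the vertex, take a gluino $(p,B)\to(p',A)$ and a gluon of colour $C$ and momentum $Q=p'-p$, with $Q^2=s$. The tree vertex is $-ig\,\mathsf f\gamma^\mu$, where $\mathsf f=-if^{ABC}$. With $\mathsf d=d^{ABC}$, one orientation of the closed line contributes
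$$-ig\cdot2g^2\Big\{\frac{\mathsf f+\mathsf d}{4}\,\Gamma_q^\mu+\frac{\mathsf f-\mathsf d}{4}\,\Gamma_{\tilde q}^\mu\Big\},$$
$$\Gamma_q^\mu=i\int_k\frac{V(\not k+\not Q+m_q)\gamma^\mu(\not k+m_q)\bar V}{((k+Q)^2-m_q^2)(k^2-m_q^2)((p-k)^2-m_a^2)},$$
$$\Gamma_{\tilde q}^\mu=i\int_k\frac{V(\not k+m_q)\bar V\,(p+p'-2k)^\mu}{(k^2-m_q^2)((p-k)^2-m_a^2)((p'-k)^2-m_a^2)}.$$

Combine the denominators and shift $k$ by $xp-y'Q$ in the first integral, and by $yp+y'p'$ in the second. Both denominators become $(k^2-H)^3$. We drop terms proportional to $Q^\mu$, since the external quark current is conserved, and symmetrise in $y\leftrightarrow y'$.

Between on-shell spinors, write $\mathsf t^\mu=i\sigma^{\mu\nu}Q_\nu/(2M)$, so that $(p+p')^\mu=2M(\gamma^\mu-\mathsf t^\mu)$. The loop integrals give
$$\begin{aligned}32\pi^2\Gamma_q^\mu=\Big\langle&\gamma^\mu\Big(L(H)-1+\frac{x^2M^2-2xM\kappa_a+m_q^2+yy's}{H}\Big)+\mathsf t^\mu G\\&+\chi_a\gamma^\mu\gamma_5\Big(L(H)-1+\frac{m_q^2-x^2M^2+yy's}{H}\Big)\Big\rangle_q,\end{aligned}$$
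$$32\pi^2\Gamma_{\tilde q}^\mu=\big\langle\gamma^\mu(1+\chi_a\gamma_5)L(H)+(\gamma^\mu-\mathsf t^\mu)G\big\rangle_{\tilde q}.$$

The opposite orientation follows by charge conjugation and $A\leftrightarrow B$. This reverses the signs of $\gamma^\mu$, $\mathsf t^\mu$ and $\mathsf f$, and preserves $\gamma^\mu\gamma_5$ and $\mathsf d$. The sum of the two orientations is
$$-ig\{\mathsf f\,(F_1\gamma^\mu+F_2\mathsf t^\mu)+\mathsf d\,\chi_aF_A\gamma^\mu\gamma_5\},$$
with the form factors of Eq. (8).

### A.2 Interference with the Born amplitude

Consider $q(p_1)\bar q(p_2)\to\tilde g^A(k_1)\tilde g^B(k_2)$ for a left-handed family $b$, with scattering angle $\vartheta$. Define
$$j_\mu=\bar v(p_2)\gamma_\mu P_Lu(p_1),\qquad X_{R,L}=j_\mu\,\bar u(k_1)\gamma^\mu P_{R,L}v(k_2),\qquad Y=j_\mu\,\bar u(k_1)\mathsf t^\mu v(k_2).$$
Let $w=1-\beta\cos\vartheta$ and $\tau=1/(w+\rho)$, and let $\bar w,\bar\tau$ follow from $\cos\vartheta\to-\cos\vartheta$. Write $\mathcal A=[T^B,T^A]$ and $\mathcal S=\{T^A,T^B\}$. After a Fierz rearrangement of the squark exchanges, the Born amplitude is
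$$\mathcal M=\frac{g^2}{s}\Big\{\mathcal A\big((1-\tau)X_R+(1-\bar\tau)X_L\big)-\mathcal S\big(\tau X_R-\bar\tau X_L\big)\Big\}.\tag{13}$$

Closed lines affect only the couplings, the external gluino legs, the gluon propagator and the gluon–gluino vertex. The first two multiply $\mathcal M$ by $1+z_a$. The other two add
$$\delta\mathcal M=\frac{g^2}{s}\Big\{\mathcal A\big((F_1-\Pi(s))(X_R+X_L)+F_2Y\big)+d^{ABC}T^C\chi_aF_A(X_R-X_L)\Big\}.$$

The spin sums are
$$\sum|X_R|^2=s^2w^2,\qquad \sum X_LX_R^*=s^2(1-\beta^2),\qquad \sum YX_R^*=2s^2w,$$
and those with $R\leftrightarrow L$ follow from $w\to\bar w$. The colour sums are $12$ for $\mathcal A$ with itself, $28/3$ for $\mathcal S$ with itself, and $20/3$ for $d^{ABC}T^C$ with $\mathcal S$. The structure $\mathcal A$ is orthogonal to both symmetric ones.

Flux, phase space, initial-state averaging and the identical-particle factor give
$$\hat\sigma_b=\frac{\pi\alpha_s^2\beta}{144\,s}\int_{-1}^1d\cos\vartheta\,\sum|\mathcal M/g^2|^2 .$$
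Under the same integral, $2\,{\rm Re}\sum\delta\mathcal M\,\mathcal M^*/g^4$ becomes
$$48\,{\rm Re}\Big\{(F_1-\Pi(s))(1-\tau)(w^2+1-\beta^2)+2F_2\,w(1-\tau)-\tfrac59\chi_aF_A\,\tau(w^2-1+\beta^2)\Big\}.$$

The angular integrals follow from $\tau w=1-\rho\tau$ and
$$\int\tau=\lambda,\qquad \int\tau\bar\tau=\frac{\lambda}{1+\rho},\qquad \int\tau^2=\frac{2}{(1+\rho)^2-\beta^2}.$$
They give Eqs. (6) and (7), and Eq. (5) for $\chi_b=1$. Parity reverses $\chi_a$ and $\chi_b$ and preserves $\kappa_a$, which gives the case $\chi_b=-1$.
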